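# An order barrier for unconditionally stable splitting schemes for the Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear multistep schemes for incompressible flow with no-slip boundary conditions that solve one velocity problem and one pressure Poisson problem per step. The class contains the pressure-correction, Karniadakis–Israeli–Orszag and consistent splitting schemes, with arbitrary pressure extrapolation. We prove that if such a scheme has no growing Stokes mode for any time step on any smooth domain, then its velocity is at best of order 2 in $L^2$ and of order $7/4$ in $H^1$. The first bound is attained. In particular, no consistent splitting scheme of order two or higher is unconditionally stable. For each such scheme we also construct a Lipschitz domain in $\mathbb R^3$ on which it blows up along a sequence of time steps tending to zero.

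## 1. Introduction

We are concerned with time discretizations of

$$
u_t+(u\cdot\nabla)u-\nu\Delta u+\nabla p=f,\qquad \operatorname{div}u=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega, \tag{1.1}
$$

where $\Omega\subset\mathbb R^d$, $d=2,3$, is a bounded domain and $\nu>0$. Since the work of Chorin [2] and Temam [24], a central aim has been to decouple velocity and pressure without losing stability or accuracy; see the survey [9].

Two families of decoupled schemes have been studied most. Pressure-correction schemes with first-order pressure extrapolation satisfy an energy inequality on any domain. For the rotational version, Guermond and Shen [11] proved order 2 in $L^2$ and order $3/2$ in $H^1$. Higher extrapolation is used in [15, 20], but Shen [22] found that a third-order projection method of this kind is unstable.

Consistent splitting schemes [10, 14] formally have no splitting error. Their analysis has mostly relied on the commutator estimate of Liu, Liu and Pego [17], which fails at corners [5]. Li and Shen [16] obtained global error estimates for the first-order scheme and asked about higher orders. Huang and Shen [12, 13] then analysed shifted schemes of orders two to four on $C^3$ domains. Their stability proof uses Gronwall's lemma with a constant depending on the domain, so it allows exponential growth in time. They leave nonsmooth domains open. Unconditional stability of the original second-order scheme is still recorded as open in [23].

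The question behind this literature is whether some choice of coefficients gives both the unconditional stability of the first family and the accuracy of the second. We show that none does. Our main results are:

- **A stability barrier** (Theorem 4.1). In an unconditionally stable scheme, the two rational functions that define the pressure have at most simple poles at the point 1. Every other scheme has an exponentially growing solution on some smooth domain, in both two and three dimensions.
- **An accuracy barrier** (Theorem 5.1). An unconditionally stable scheme has velocity error at least $c\tau^2$ in $L^2$, even after projection, and at least $c\tau^{7/4}$ in $H^1$. The rotational scheme therefore has the best possible order in $L^2$.
- **Divergence** (Theorem 6.2). Every consistent splitting scheme of order at least two, including those of [10, 12, 13], grows by a fixed factor per step on some Lipschitz domain, for arbitrarily small time steps.

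The barrier resembles Dahlquist's second barrier [7], but its cause is different. The Stokes operator is self-adjoint, and coupled BDF schemes are unconditionally stable for it up to order six. The obstruction here is geometric: a finely perforated wall stops the velocity but is invisible to the pressure Poisson problem. These two effects of small holes are classical in homogenization [3, 21]. We do not know of an earlier use of them in the stability theory of splitting schemes.

Section 2 collects the tools and Section 3 defines the schemes. Sections 4, 5 and 6 prove the three results. Section 7 discusses their scope.

## 2. Preliminaries

Function spaces are complex, and $(\cdot,\cdot)$ and $\|\cdot\|$ are the inner product and norm of $L^2$. The subspace of functions with mean zero is $L^2_0$. Functions in $H_0^1$ are extended by zero, and for $v\in H_0^1(\Omega)^d$,

$$\|\nabla v\|^2=\|\operatorname{curl}v\|^2+\|\operatorname{div}v\|^2 .$$

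We write $\mathcal P$ for the Leray projection, $\mathcal Q=I-\mathcal P$, and $A$ for the Neumann realization of $-\Delta$ on $L^2_0$. Thus $\mathcal Qv=\nabla\phi$, where $\Delta\phi=\operatorname{div}v$ and $\partial_n\phi=0$.

A point $\zeta$ is *singular* for an operator family $\mathcal L$ if $\mathcal L(\zeta)$ has a nontrivial kernel. The following form of Hurwitz's theorem is standard.

**Lemma 2.1.** *Let $B$ be a closed disc with centre $\zeta_0$. Let $\mathcal L_n(\zeta)$ be Fredholm operators of index zero between Hilbert spaces, which may depend on $n$, and let them be holomorphic near $B$. Put $\mu_n(\zeta)=\inf_{\|v\|=1}\|\mathcal L_n(\zeta)v\|$. If*

$$\mu_n(\zeta_0)\to0,\qquad \liminf_n\ \inf_{\partial B}\mu_n>0,$$

*then $\mathcal L_n$ has a singular point in $B$ for large $n$. In particular, an isolated singular point of a holomorphic Fredholm family of index zero persists under perturbations that are small in norm.*

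*Proof.* Otherwise $\mathcal L_n^{-1}$ is holomorphic on $B$, and its norm $1/\mu_n$ violates the maximum principle. ∎

We use two known results.

**Lemma 2.2** ([19, 6]). *On a smooth bounded domain, $\beta\operatorname{curl}\operatorname{curl}-b\nabla\operatorname{div}:H_0^1\to H^{-1}$ is Fredholm of index zero for all complex $\beta,b\neq0$ with $b\ne-\beta$.*

**Lemma 2.3** ([25]). *The logarithm of the spectral radius of a holomorphic matrix function $B(s)$ is subharmonic. Consequently, if $G$ is holomorphic near the spectrum, the maximum of $\operatorname{Im}G$ over the eigenvalues of $B(s)$ is subharmonic.*

The second sentence follows by applying the first to $\exp(-iG(B(s)))$.

For a bounded Lipschitz domain and $\operatorname{Re}s>0$, define on $L^2_0$

$$S(s)=-\operatorname{div}(s-\Delta)^{-1}\nabla,\qquad M(s)=A(s+A)^{-1},$$

with Dirichlet conditions in the first resolvent. These are the Stokes Schur complement and its Cahouet–Chabard approximation [1]. For $s>0$,

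$$
(S(s)p,p)=\sup_{v\in H_0^1}\frac{|(p,\operatorname{div}v)|^2}{s\|v\|^2+\|\nabla v\|^2},\qquad
(M(s)p,p)=\min_{q\in H^1}\big(\|p-q\|^2+s^{-1}\|\nabla q\|^2\big). \tag{2.1}
$$

We set

$$m_\Omega(s)=\sup_{p\neq0}\frac{(M(s)p,p)}{(S(s)p,p)}.$$

Under dilation, $m_{\lambda\Omega}(s/\lambda^2)=m_\Omega(s)$.

Call $K$ a *Nečas constant* of an open set $U$ if, for all $p\in L^2(U)$ with mean $\bar p$,

$$\|p-\bar p\|_{L^2(U)}\le K\sup_{v\in H_0^1(U)}\frac{|(p,\operatorname{div}v)|}{\|\nabla v\|}.$$

If $U$ is star-shaped with respect to a ball, $K$ can be chosen to depend only on the ratio of the diameter of $U$ to the radius of the ball. For a connected finite union of such sets, it depends in addition on their number and on the relative measures of the overlaps [4, §III.3].

**Lemma 2.4.** *Let $U_i\subset\Omega$ be finitely many open sets with overlap at most $K$, diameter at most $K\ell$ and Nečas constant $K$. Let $\chi_i\in W^{1,\infty}(\Omega)$ be nonnegative and vanish a.e. outside $U_i$, with $\sum\chi_i=1$ and $|\nabla\chi_i|\le K/\ell$. Then $m_\Omega(\ell^{-2})\le C(K)$.*

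*Proof.* Let $p_i$ be the mean of $p$ on $U_i$, and put $E=\sum\|p-p_i\|^2_{L^2(U_i)}$ and $q=\sum p_i\chi_i$. Then

$$p-q=\sum(p-p_i)\chi_i,\qquad \nabla q=\sum(p_i-p)\nabla\chi_i,$$

so $(M(\ell^{-2})p,p)\le CE$.

Choose $v_i\in H_0^1(U_i)$ with $(p,\operatorname{div}v_i)=\|p-p_i\|^2_{L^2(U_i)}$ and $\|\nabla v_i\|\le K\|p-p_i\|_{L^2(U_i)}$. For $v=\sum v_i$, Poincaré's inequality on each $U_i$ gives $\ell^{-2}\|v\|^2+\|\nabla v\|^2\le CE$. Since $(p,\operatorname{div}v)=E$, we get $(S(\ell^{-2})p,p)\ge E/C$. ∎

A bounded Lipschitz domain has such coverings at all small scales. Together with the Nečas inequality on $\Omega$, this gives

$$\sup_{s>0}m_\Omega(s)<\infty. \tag{2.2}$$

This is the uniform inf-sup condition studied in [18].

## 3. The splitting schemes

Linearizing a scheme for (1.1) at rest removes the convection term, however that term is discretized. We therefore work with the Stokes equations.

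Let $\tau$ be the time step and $t_n=n\tau$. We use $\zeta$ both for the shift $u^n\mapsto u^{n-1}$ and for its symbol, and we put $w=1-\zeta$. A *splitting scheme* is a recursion

$$
\begin{aligned}
&\tau^{-1}\alpha(\zeta)u^n-\nu\beta(\zeta)\Delta u^n+\nabla p^n=\sigma(\zeta)f(t_n), && u^n|_{\partial\Omega}=0,\\
&\Delta\phi^n=\operatorname{div}u^n, && \partial_n\phi^n|_{\partial\Omega}=0,\\
&p^n=\tau^{-1}(a-\alpha)(\zeta)\,\phi^n-\nu(b-\beta)(\zeta)\operatorname{div}u^n .
\end{aligned} \tag{3.1}
$$

Here $\alpha,\beta,a,b$ are real rational functions, finite and positive at $\zeta=0$. They act through their power series or, equivalently, after clearing denominators. The function $\sigma$ is a Laurent polynomial. We assume only the consistency conditions

$$\alpha=w+O(w^2),\qquad \beta(1)=\sigma(1)=1.$$

If $a(0)=\alpha(0)$ and $b(0)=\beta(0)$, a step consists of one vector Helmholtz problem and one Poisson problem. Some schemes also insert $\mathcal Qf$ into the pressure. This does not affect stability, and in Section 5 we use only forces with $\mathcal Qf=0$.

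Define integers $k_1,k_2$ and nonzero real numbers $a_0,b_0$ by

$$a=a_0w^{-k_1}(1+O(w)),\qquad b=b_0w^{-k_2}(1+O(w)).$$

Let $\delta$ be a BDF symbol, for example $\delta=w+w^2/2$, and let $\delta_0$ be its value at $\zeta=0$. Extrapolation of order $r$ has symbol $1-w^r$. Eliminating the projected velocity and the stored pressures gives the following examples, all with $\alpha=\delta$ and $\beta=1$.

| Scheme | $a$ | $b$ | $(k_1,k_2)$ |
|---|---|---|---|
| Standard pressure-correction ($r=0$: Chorin–Temam) | $\delta_0w^{-r}$ | $1$ | $(r,0)$ |
| Rotational pressure-correction [11]; the scheme of [15] | $\delta_0w^{-r}$ | $w^{-r}$ | $(r,r)$ |
| Consistent splitting [10, 14] | $\delta w^{-r}$ | $w^{-r}$ | $(r-1,r)$ |
| Artificial compression, with a constant $c>0$ | $\delta$ | $1+c/w$ | $(-1,1)$ |

We derive the third row in a more general form. A consistent splitting scheme computes

$$\nabla\bar p^n=\nu\mathcal Q(\Delta u^n-\nabla\operatorname{div}u^n)$$

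and uses an explicit extrapolation $p^n=c(\zeta)\bar p^n$. Applying $\mathcal Q$ to the momentum equation gives

$$(\beta-c)\bar p=\tau^{-1}\alpha\phi-\nu\beta\operatorname{div}u.$$

Hence $a=\alpha z$ and $b=\beta z$, with $z=\beta/(\beta-c)$. Accordingly, we call (3.1) a *consistent splitting scheme of order $k$* if

$$a=\alpha z,\qquad b=\beta z,\qquad z=z_0w^{-k}(1+O(w)),\qquad z_0>0. \tag{3.2}$$

This includes the shifted schemes of [12, 13], for which $\beta-c=\beta(0)w^k$. The form (3.1) makes sense on every Lipschitz domain. For $\beta=\sigma=1$ and $z=w^{-k}$ it is the weak form of [10].

The operator $\mathcal L(\zeta):H_0^1\to H^{-1}$ of the scheme is given by the form

$$
\mathfrak a(u,v)=\frac\alpha\tau(\mathcal Pu,v)+\frac a\tau(\mathcal Qu,v)+\nu\beta(\operatorname{curl}u,\operatorname{curl}v)+\nu b(\operatorname{div}u,\operatorname{div}v). \tag{3.3}
$$

Suppose that $0<|\zeta|<1$, that $\zeta$ is not a pole, and that $\mathcal L(\zeta)u=0$ with $u\neq0$. Then $u^n=\zeta^{-n}u$ solves the homogeneous recursion, and we call it a *growing mode*.

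**Definition.** A scheme is *unconditionally stable in dimension $d$* if it has no growing mode for any $\tau>0$ on any smooth bounded domain in $\mathbb R^d$.

This is a weak requirement, since it asks for no uniform constants. By (3.3), it holds whenever $\alpha,\beta,a,b$ have positive real part for $|\zeta|<1$. This covers the first-order consistent splitting scheme, where $a=1$ and $b=1/w$. It also covers the rotational BDF2 scheme, where $a=3/(2w)$ and $b=1/w$.

## 4. Stability analysis

**Theorem 4.1.** *Let $d=2$ or $3$. If the scheme (3.1) is unconditionally stable in dimension $d$, then*

$$a_0>0,\qquad b_0>0,\qquad k_1\le1,\qquad k_2\le1. \tag{4.1}$$

*If (4.1) fails, then for every $\nu,\tau>0$ there is a smooth bounded domain in $\mathbb R^d$ on which the scheme has a growing mode.*

*Proof.* Dilating the domain changes $\nu\tau$ by an arbitrary factor. It therefore suffices to take $\nu=1$ and to find one domain and one $\tau$. Steps 1–6 treat $d=2$.

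Each operator family below is Fredholm of index zero on the unit disc minus a finite set, and is coercive at $\zeta=0$. By the analytic Fredholm theorem its singular points are isolated, so Lemma 2.1 applies to it.

**Step 1: $b/\beta$ takes a negative value in the unit disc.** This function is positive at $0$, hence nonconstant and open. We may therefore choose $\zeta_0\neq0$, not a zero or pole of any coefficient, at which $b/\beta=-\lambda^2\ne-1$.

On the ellipse $x^2/\lambda^2+y^2<1$, the field $u=(1-x^2/\lambda^2-y^2,\,0)$ vanishes on the boundary and satisfies

$$\beta\operatorname{curl}\operatorname{curl}u-b\nabla\operatorname{div}u=(2\beta+2b/\lambda^2,\,0)=0 .$$

As $\tau\to\infty$, $\mathcal L(\zeta)$ converges in norm to this operator. Lemmas 2.1 and 2.2 give a growing mode for large $\tau$.

From now on we assume that $b/\beta$ takes no negative value. Away from the zeros and poles of the coefficients, we then have

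$$\big|\beta\|\operatorname{curl}v\|^2+b\|\operatorname{div}v\|^2\big|\ge c\|\nabla v\|^2, \tag{4.2}$$

where $c$ is locally uniform in $\zeta$ and independent of the domain. The remaining terms of (3.3) are compact. This gives the Fredholm property in all later steps.

**Step 2: $a/b$ takes a negative value in the unit disc.** Let $\phi$ be a nonconstant radial Neumann eigenfunction of a disc, with eigenvalue $\lambda$. Then $u=\nabla\phi\in H_0^1$ and $\mathcal L(\zeta)u=(a/\tau+b\lambda)u$. As in Step 1, we may assume that the negative value is taken at a nonzero point that is not a zero or pole of any coefficient. A suitable $\tau$ then gives a growing mode.

We now assume that $a/b$ also takes no negative value. For each $\eta>0$, the unit disc contains all small $w\neq0$ with $|\arg w|\le\pi/2-\eta$. Hence a function $r_0w^j(1+O(w))$, with $r_0$ real, that takes no negative value has $r_0>0$ and $|j|\le2$. It follows that

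$$a_0,b_0>0,\qquad |k_2|\le2,\qquad |k_1-k_2|\le2 .$$

If (4.1) fails, only these cases remain:

$$\text{(I) } k_1\ge2,\qquad \text{(II) } (k_1,k_2)=(1,2),\qquad \text{(III) } (k_1,k_2)=(0,2).$$

We take $\tau=1$ in the rest of the proof.

**Step 3: A model with walls that the pressure does not see.** For open sets $\omega\subset D$, consider the form (3.3) on $H_0^1(\omega)$, with $\mathcal P$ and $\mathcal Q$ the projections of the larger set $D$. Its kernel consists of the solutions of

$$
\begin{aligned}
&\alpha u-\beta\Delta u+(a-\alpha)\nabla\phi-(b-\beta)\nabla\operatorname{div}u=0\ \text{ in }\omega,\qquad u=0\ \text{ outside }\omega,\\
&\Delta\phi=\operatorname{div}u\ \text{ in }D,\qquad \partial_n\phi=0\ \text{ on }\partial D .
\end{aligned} \tag{4.3}
$$

We first solve these equations in a flat cell. Let $\omega=\{|y|<W\}$ and $D=\{|y|<Y\}$, where $Y=W+Z$ and $W,Z>0$. For the moment, replace the Neumann condition by $\phi=0$ at $y=\pm Y$. We seek solutions proportional to $e^{i\kappa x}$, with $\kappa>0$. Put

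$$
\omega_1^2=\kappa^2+\frac\alpha\beta,\qquad \omega_2^2=\kappa^2+\frac ab,\qquad
\psi_0=e^{i\kappa x}\frac{\cosh\kappa y}{\cosh\kappa W},\qquad
\psi_2=e^{i\kappa x}\frac{\cosh\omega_2y}{\cosh\omega_2W},
$$

$$
v=\frac{e^{i\kappa x}}{\cosh\omega_1W}\Big(i\kappa\cosh\omega_1y,\ \frac{\kappa^2}{\omega_1}\sinh\omega_1y\Big).
$$

The field $v$ is solenoidal and satisfies $\alpha v=\beta\Delta v$. For any constants $B,C$, the pair

$$u=B(\nabla\psi_2-v)+(a-\alpha)C(\nabla\psi_0-v),\qquad \phi=B\psi_2-\alpha C\psi_0$$

solves the differential equations in $\omega$. The first component of $u$ vanishes at $y=\pm W$. Define

$$
\Lambda_0=\kappa\tanh\kappa W,\quad \Lambda_1=\frac{\kappa^2\tanh\omega_1W}{\omega_1},\quad \Lambda_2=\omega_2\tanh\omega_2W,\quad \Lambda_3=\frac{\tanh\kappa Z}{\kappa}.
$$

The second component of $u$ vanishes at $y=\pm W$ if

$$B(\Lambda_2-\Lambda_1)+(a-\alpha)C(\Lambda_0-\Lambda_1)=0.$$

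The potential has a $C^1$ harmonic continuation that vanishes at $y=\pm Y$ if $\phi+\Lambda_3\partial_y\phi=0$ at $y=W$. This condition reads

$$B(1+\Lambda_3\Lambda_2)-\alpha C(1+\Lambda_3\Lambda_0)=0.$$

A pair $(B,C)\ne0$ satisfying both conditions exists when

$$
F:=\alpha(\Lambda_2-\Lambda_1)(1+\Lambda_3\Lambda_0)+(a-\alpha)(\Lambda_0-\Lambda_1)(1+\Lambda_3\Lambda_2)=0. \tag{4.4}
$$

The resulting $u$ is nonzero for small $w\ne0$. Indeed, $\operatorname{div}u\neq0$ if $B\ne0$, and $\operatorname{curl}u\neq0$ if $B=0$.

**Step 4: $F$ has a zero in the unit disc.**

*Case (I).* We have $\alpha/a=a_0^{-1}w^{k_1+1}(1+O(w))$ with $k_1+1\ge3$. So there are $t\in(0,1)$ and a point $\zeta_0$ of the unit disc, close to $1$, at which $\alpha+t^2a=0$. Near $\zeta_0$, both $\alpha/\beta$ and $a/b$ avoid $(-\infty,0]$.

Take $Z=W$ and $\kappa=W^{-1}\operatorname{artanh}t$, and let $W\to\infty$. Then

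$$\Lambda_3\Lambda_0=t^2,\quad \Lambda_0=O(W^{-1}),\quad\Lambda_1=O(W^{-2}),\quad\Lambda_3=O(W),\quad\Lambda_2\to\sqrt{a/b}.$$

Therefore $F\to\sqrt{a/b}\,(\alpha+t^2a)$ uniformly near $\zeta_0$. Hurwitz's theorem gives a zero of $F$ for large $W$.

*Cases (II) and (III).* Put

$$w=\varepsilon\xi,\qquad W=\varepsilon^{-3/4},\qquad Z=\varepsilon,$$

and let $\varepsilon\to0$ with $\xi$ in a compact subset of $\{\operatorname{Re}\xi>0\}$. Then $|\zeta|<1$ for small $\varepsilon$. Take $\kappa^2=\varepsilon^{13/4}$ in case (II) and $\kappa^2=\varepsilon^3$ in case (III). In both cases

$$\kappa W\to0,\qquad \Lambda_0\sim\kappa^2W,\qquad \Lambda_1/\Lambda_0=O(\varepsilon^{1/4}),\qquad a-\alpha\sim a .$$

In case (II), $\operatorname{Re}\omega_2W\to\infty$, so $\Lambda_2\sim(a_0\varepsilon\xi/b_0)^{1/2}$. In case (III), $\omega_2W\to0$, so $\Lambda_2\sim Wa_0\varepsilon^2\xi^2/b_0$. In either case $\Lambda_0/\Lambda_2$, $\Lambda_3\Lambda_0$ and $\Lambda_3\Lambda_2$ tend to zero. Consequently,

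$$
\text{(II)}\quad \varepsilon^{-3/2}F\to(a_0/b_0)^{1/2}\xi^{3/2}+a_0\xi^{-1},\qquad\qquad
\text{(III)}\quad \varepsilon^{-3}W^{-1}F\to a_0(\xi^3/b_0+1).
$$

These limits have zeros with $\arg\xi=2\pi/5$ and $\arg\xi=\pi/3$, respectively. Both lie in the right half-plane, so Hurwitz's theorem applies again.

We now fix $W$, $Z$ and $\kappa$ for which $F$ has such a zero. Each of the remaining steps moves the singular point by an arbitrarily small amount.

**Step 5: From the flat cell to a bounded domain.** Consider the cell problem on $H_0^1(-W,W)^2$ with the Bloch condition

$$(\phi,\partial_y\phi)(Y)=e^{i\vartheta}(\phi,\partial_y\phi)(-Y).$$

Its operator depends continuously in norm on $\vartheta$. The solution from Steps 3 and 4 has $\phi$ even and $\phi(\pm Y)=0$, so it satisfies this condition with $\vartheta=\pi$. By Lemma 2.1, there is also a singular point for $\vartheta=\pi(N-1)/N$ when $N$ is large.

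Extend the corresponding solution quasi-periodically in $y$, and add its mirror image in the line $y=Y$. The sum is nonzero because the two Bloch factors $e^{\pm i\vartheta}$ differ. It has period $4NY$ and is symmetric about $y=Y$, so it is also symmetric about $y=(2N+1)Y$. Hence $\partial_y\phi=0$ on both lines. We have solved (4.3), with the Neumann condition, in a strip containing $N$ channels.

Now bend this strip into an annulus $D$, with radial coordinate $r=R+y$ and $R=j/\kappa$, $j\in\mathbb N$. The channels become a union $\omega$ of concentric annuli. The form decouples over angular Fourier modes. On the mode $j$, written in polar components and divided by $2\pi R$, it converges in norm to the flat form as $j\to\infty$. This is because the coefficients of the form, and those of the Neumann problem for $\phi$, converge uniformly in $y$.

By Lemma 2.1, problem (4.3) has a singular point $\zeta_0$ in the unit disc for a pair of smooth bounded sets $\omega\subset D$. Denote its operator by $\mathcal L_*$.

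**Step 6: Realizing the walls by holes.** Consider the squares of a grid of mesh $1/n$ that lie in $D\setminus\overline\omega$. From each of them remove the closed concentric disc of radius $n^{-2}$. Let $\Omega_n$ be what remains of $D$. It is a smooth bounded domain, and

$$H_0^1(\omega)\subset H_0^1(\Omega_n)\subset H_0^1(D).$$

Let $\mathcal L_n$ be the operator of the actual scheme on $\Omega_n$, and let $\mathcal Q_n$ be the gradient projection of $\Omega_n$. We need two facts.

First, on each perforated square, every $v\in H_0^1(\Omega_n)$ satisfies $\|v\|^2\le Cn^{-2}\log n\,\|\nabla v\|^2$. Thus every weak $H^1$ limit of functions $v_n\in H_0^1(\Omega_n)$ belongs to $H_0^1(\omega)$.

Second, if $v_n\to v$ in $L^2(D)$, then $\mathcal Q_nv_n$, extended by zero, converges weakly to $\mathcal Q_Dv$. To see this, extend the potential of $\mathcal Q_nv_n$ into each hole from the surrounding annulus of twice the radius. By scaling, the gradients of these extensions are bounded in $L^2(D)$. Since $|D\setminus\Omega_n|\to0$, every weak limit solves the Neumann problem in $D$ that defines $\mathcal Q_Dv$.

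Let $u\ne0$ lie in the kernel of $\mathcal L_*(\zeta_0)$, and let $v_n$ be bounded in $H_0^1(\Omega_n)$. Along a subsequence, $v_n\rightharpoonup v\in H_0^1(\omega)$, and

$$\langle\mathcal L_n(\zeta_0)u,v_n\rangle\to\langle\mathcal L_*(\zeta_0)u,v\rangle=0.$$

Hence $\mu_n(\zeta_0)\to0$ in the notation of Lemma 2.1.

Take a small disc $B$ about $\zeta_0$ such that $\mathcal L_*$ is invertible on $\partial B$. Suppose that, along a subsequence,

$$\zeta_n\in\partial B,\qquad \|\nabla v_n\|=1,\qquad \|\mathcal L_n(\zeta_n)v_n\|\to0.$$

By the two facts, every weak limit of $v_n$ lies in the kernel of $\mathcal L_*$ at a point of $\partial B$, and so it vanishes. Rellich's theorem in $D$ gives $\|v_n\|\to0$. Then (4.2) gives $\|\nabla v_n\|\to0$, a contradiction. Lemma 2.1 now yields a growing mode on $\Omega_n$ for large $n$.

**Step 7: Three dimensions.** Rotate the planar domain obtained in Step 1, 2 or 6 about an axis in its plane at distance $R$. The axisymmetric fields without swirl reduce the form (3.3). On these fields the form, divided by $2\pi R$, converges in norm to the planar form as $R\to\infty$. Lemma 2.1 gives a growing mode on the solid of revolution for large $R$. ∎

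**Corollary 4.2.** *No consistent splitting scheme of order $k\ge2$ is unconditionally stable. The same holds for the standard and rotational pressure-correction schemes, and for the scheme of [15], with extrapolation of order $r\ge2$.*

## 5. Error analysis

We next show that (4.1) limits the accuracy on every smooth domain. We take $\nu=1$.

Let $U$ be a smooth real solenoidal field vanishing on $\partial\Omega$. Define $P\in L^2_0$ by $\nabla P=\mathcal Q\Delta U$, and assume $P\neq0$. This holds unless the wall shear $\partial_nU$ has zero surface divergence. Let $\chi\in C_c^\infty(0,\infty)$ be nonnegative and nonzero. Then $(u,p)=\chi(t)(U,P)$ is a smooth Stokes flow starting from rest. Its force

$$f=\chi'U+\chi(\nabla P-\Delta U)$$

satisfies $\mathcal Qf=0$.

**Theorem 5.1.** *Let $\Omega$ be smooth and bounded, and let the scheme satisfy (4.1). Apply it to this flow with zero starting values. There is $c>0$ such that, for all small $\tau$, either $\sup_n\|\nabla u^n\|=\infty$ or both of the following hold:*

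$$
\sup_n\|u^n-u(t_n)\|\ \ge\ \sup_n\|\mathcal Pu^n-u(t_n)\|\ \ge\ c\tau^2,
\qquad
\sup_n\|\nabla(u^n-u(t_n))\|\ \ge\ c\tau^{7/4}.
$$

*Proof.* Assume that $u^n$ is bounded in $H^1$, and put

$$U_\tau=\frac{\sum_ne^{-t_n}u^n}{\sum_ne^{-t_n}\chi(t_n)}.$$

In any norm, $U_\tau-U$ is bounded by a constant times the supremum of the errors. It therefore suffices to bound $\mathcal PU_\tau-U$ and $\nabla(U_\tau-U)$ from below.

Summing the scheme with the weights $e^{-t_n}$ gives $\mathfrak a(U_\tau,v)=(F_\tau,v)$, where the coefficients are evaluated at $\zeta=e^{-\tau}$ and

$$F_\tau=\lambda_1U+\lambda_2(\nabla P-\Delta U),\qquad \lambda_1,\lambda_2=1+O(\tau).$$

At this point $\alpha/\tau$ and $\beta$ are $1+O(\tau)$. By (4.1),

$$0<a\le C/\tau,\qquad 0<b\le C/\tau. \tag{5.1}$$

In particular, $\mathfrak a$ is an inner product.

**Step 1: The $L^2$ bound.** Let $(\tilde U,\tilde P)$ solve the coupled no-slip problem

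$$\frac\alpha\tau\tilde U-\beta\Delta\tilde U+\nabla\tilde P=F_\tau,\qquad \operatorname{div}\tilde U=0.$$

Then $(\tilde U,\tilde P)\to(U,P)$ in $H^2\times H^1$, and $\beta\mathcal Q\Delta\tilde U=\nabla\tilde P$. The difference $e=U_\tau-\tilde U$ satisfies $\mathfrak a(e,v)=(\nabla\tilde P,v)$.

Fix $v\in H_0^1$ with $(\nabla P,v)\neq0$. By (5.1), $\mathfrak a(v,v)\le C\tau^{-2}$, so

$$(U_\tau,\nabla\tilde P)=\mathfrak a(e,e)\ge\frac{|(\nabla\tilde P,v)|^2}{\mathfrak a(v,v)}\ge c\tau^2. \tag{5.2}$$

Smooth compactly supported solenoidal fields are dense in the range of $\mathcal P$. We can therefore choose such a field $y_1$, bounded in a fixed finite-dimensional space, so that $y=\tilde U-y_1$ satisfies $(U,y)=(\Delta U,y)=0$.

Put $G=\frac\alpha\tau y-\beta\Delta y$. Then $\|G\|\le C$ and $\mathcal QG=-\nabla\tilde P$. Moreover,

$$(U_\tau,G)=\mathfrak a(U_\tau,y)=(F_\tau,y)=0,\qquad (U,G)=0.$$

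Hence $(\mathcal PU_\tau-U,G)=(U_\tau,\nabla\tilde P)$, and (5.2) gives $\|\mathcal PU_\tau-U\|\ge c\tau^2$.

**Step 2: The $H^1$ bound.** Write $\mathcal QU_\tau=\nabla\phi$ with $\phi\in L_0^2$, and set $\pi=(a/\tau+bA)\phi$. The equation for $U_\tau$ reads

$$\frac\alpha\tau\mathcal PU_\tau+\beta\operatorname{curl}\operatorname{curl}U_\tau+\nabla\pi=F_\tau.$$

Subtracting the equation for $(U,P)$ and using the Nečas inequality, we obtain

$$\|\pi-P\|\le C\|\nabla(U_\tau-U)\|+C\tau .$$

Since $\operatorname{div}U_\tau=-A(a/\tau+bA)^{-1}\pi$, the spectral theorem and (5.1) give

$$\|\nabla(U_\tau-U)\|\ge\|\operatorname{div}U_\tau\|\ge c\tau\|M(1/\tau)\pi\|\ge c\tau\big(\|M(1/\tau)P\|-\|\pi-P\|\big).$$

It remains to show that $\|M(1/\tau)P\|\ge c\tau^{3/4}$. The function $P$ is harmonic and nonconstant, so $\partial_nP\not\equiv0$. For smooth $\varphi$ with $\partial_n\varphi=0$, Green's formula gives

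$$(M(1/\tau)P,\ \varphi-\tau\Delta\varphi)=\tau\int_{\partial\Omega}\partial_nP\,\overline\varphi .$$

Extend $\partial_nP$ constantly along the normals, and cut it off smoothly at distance $\sqrt\tau$ from the boundary. This gives an admissible $\varphi$ with $\|\varphi-\tau\Delta\varphi\|\le C\tau^{1/4}$, and the claim follows. ∎

The rotational BDF2 scheme is unconditionally stable and of order two in $L^2$ [11], so the first bound is sharp. The second bound concerns the velocity that satisfies the no-slip condition. In a consistent splitting scheme this is the only velocity.

## 6. Divergence on a Lipschitz domain

Theorem 4.1 leaves open whether a scheme becomes stable on each fixed domain once $\tau$ is small. We now show that consistent splitting schemes do not. Throughout this section the scheme satisfies (3.2) with $k\ge2$, and we take $\nu=1$, which amounts to rescaling time.

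The first step is a necessary condition for stability that involves only the real function $m_\Omega$.

**Lemma 6.1.** *There is $R>0$, depending only on the scheme, with the following property. Let $\Omega$ be a bounded Lipschitz domain, and suppose that $0<s_1<s_2$ and*

$$m_\Omega(s_2)>2e^2\,(s_2/s_1)^{1/4}\max\{R,\ m_\Omega(s_1)\}. \tag{6.1}$$

*Then the scheme has a growing mode for some $\tau\le C/s_1$. Its value of $\zeta$ lies in a compact subset of the punctured open unit disc. This set contains no pole of the coefficients and depends only on $\Omega$ and the scheme.*

*Proof.* **Step 1: A spectral formulation.** Let $s=|s|e^{it}$ with $0\le t<\pi/2$. Expand in Dirichlet and Neumann eigenfunctions. The numbers $(S(s)p,p)$ and $(M(s)p,p)$ then both have argument in $[-t,0]$, and

$$|(S(s)p,p)|\ge2^{-1/2}(S(|s|)p,p),\qquad |(M(s)p,p)|\le2^{1/2}(M(|s|)p,p).$$

Thus $\mathcal B(s)=S(s)^{-1}M(s)$ is bounded and holomorphic for $\operatorname{Re}s>0$. By the resolvent identity, $\mathcal B(s)-\mathcal B(s')$ is compact. For real $s$, the operator $\mathcal B(s)$ is self-adjoint in the inner product defined by $S(s)$, and the top of its spectrum is $m_\Omega(s)$.

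It follows that the essential spectrum is a fixed compact subset of $(0,m_\Omega(s_1)]$. The rest of the spectrum consists of isolated eigenvalues $m$ of finite multiplicity, and they satisfy

$$|\arg m|\le t,\qquad |m|\le2m_\Omega(|s|). \tag{6.2}$$

If $M(s)p=mS(s)p$ with $p\neq0$, then $u=-(s-\Delta)^{-1}\nabla p$ is nonzero and satisfies

$$su-\Delta u-m(s\mathcal Qu-\nabla\operatorname{div}u)=0.$$

By (3.2), this is the equation $\mathcal L(\zeta)u=0$ provided that $m=1-z$ and $s=\alpha/(\beta\tau)$.

For large $|m|$ with $0\le\arg m\le\pi/2$, the equation $m=1-z$ has a holomorphic solution

$$w(m)=e^{i\pi/k}(z_0/m)^{1/k}(1+o(1)).$$

Let $\Theta(m)$ be the argument of $\alpha/\beta$ at $w(m)$. Set $\vartheta=8\pi/(8k+1)$, so that $\vartheta<\pi/2$ and $\pi-k\vartheta=\vartheta/8$. Choose $R$ so large that, for $|m|\ge R$, the point $1-w(m)$ is nonzero and is not a zero or pole of the coefficients, and

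$$|k\Theta(m)-\pi+\arg m|\le\vartheta/8,\qquad \Theta(m)\le\vartheta\ \Longrightarrow\ |1-w(m)|<1. \tag{6.3}$$

Put

$$\mathcal O=\{|m|>R,\ 0<\arg m<\pi/2\},\qquad \mathcal S=\{|s|\ge s_1,\ 0<\arg s\le\vartheta\}.$$

Suppose that, for some $s\in\mathcal S$, the operator $\mathcal B(s)$ has an eigenvalue $m\in\mathcal O$ with $\Theta(m)=\arg s$. Then $\tau=\alpha/(\beta s)$ is positive and at most $C/s_1$, and we have a growing mode. The assertion about $\zeta$ follows from (2.2), (6.2) and (6.3).

We therefore assume that there is no such eigenvalue, and we show that (6.1) fails.

**Step 2: A subharmonic function.** On $\mathcal O$, define $g(m)=\arg(m+R^2/m)$. This function is harmonic and satisfies $0<g(m)\le\arg m$. It tends to zero on the arc $|m|=R$ and on the real axis.

Let $V(s)$ be the supremum of $g(m)$ over the eigenvalues $m\in\mathcal O$ of $\mathcal B(s)$ with $\Theta(m)>\arg s$. Set $V(s)=0$ if there are none.

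For each $c>0$, the eigenvalues in $\mathcal O$ with $g(m)\ge c$ lie in a compact subset of $\mathcal O$, and so they are finite in number. Since equality $\Theta(m)=\arg s$ never occurs, $V$ is upper semicontinuous on $\mathcal S$.

Suppose that $V(s_0)>0$ at an interior point $s_0$. Apply the Riesz projection around an eigenvalue that attains $V(s_0)$. Lemma 2.3 then gives a subharmonic minorant of $V$ near $s_0$ that equals $V$ at $s_0$. Hence $V$ satisfies the sub-mean inequality at $s_0$. At zeros of $V$ that inequality is trivial. So $V$ is subharmonic.

By (6.2) and (6.3),

$$V\le t,\qquad V\le\max\{0,\ \pi-kt+\vartheta/8\}.$$

The second bound equals $\vartheta/4$ at $t=\vartheta$. The Phragmén–Lindelöf principle for bounded subharmonic functions now yields

$$V(s)\le\frac t4+\frac{2s_1}{|s|}\sin t\qquad\text{in }\mathcal S, \tag{6.4}$$

because the right side is harmonic and dominates $V$ on the boundary.

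**Step 3: Returning to the real axis.** Put $m_*=\max\{R,m_\Omega(s_1)\}$, and consider a real $s>s_1$ with $m_\Omega(s)>m_*$. Near such a point, $m_\Omega$ is the maximum of finitely many real analytic eigenvalue branches. This is Rellich's theorem applied to $S^{-1/2}MS^{-1/2}$ [26, Ch. VII].

Let $m(s)>m_*$ be such a branch, with $m'(s)>0$. For small $t>0$, the value $m(se^{it})$ lies in $\mathcal O$, and (6.3) gives $\Theta(m(se^{it}))>t$. Also,

$$g(m(se^{it}))=t\,s\frac{d}{ds}\log\Big(m+\frac{R^2}m\Big)+O(t^2).$$

Dividing (6.4) by $t$ and letting $t\to0$, we obtain

$$s\frac d{ds}\log\Big(m+\frac{R^2}m\Big)\le\frac14+\frac{2s_1}s .$$

This inequality is trivial when $m'(s)\le0$. Integrate it from the last point of $[s_1,s_2]$ at which $m_\Omega\le m_*$ up to $s_2$. The result is $m_\Omega(s_2)\le2e^2(s_2/s_1)^{1/4}m_*$, which contradicts (6.1). ∎

**Theorem 6.2.** *For every consistent splitting scheme of order $k\ge2$ there are a bounded Lipschitz domain $\Omega\subset\mathbb R^3$, a number $\rho<1$ and time steps $\tau_j\to0$ such that the scheme with step $\tau_j$ has a growing mode with $|\zeta_j|\le\rho$.*

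*If $\sigma=1$, then for every $T>0$ there is $f\in C_c^\infty((0,T);H^{-1})$ whose numerical solutions, started from rest, satisfy*

$$\sup_j\ \max_{n\tau_j\le T}\|\nabla u^n\|=\infty.$$

The exact solution for this force is infinitely differentiable in time, with values in $H_0^1\times L_0^2$.

*Proof.* The domain is a cube whose floor carries a self-similar row of thin combs. Let $N\ge64$ be a multiple of 4, and put $\varepsilon=1/N$ and $\ell_j=\varepsilon^j$ for $j\ge1$. In Steps 1 and 2, all constants are independent of $N$ and $j$. Define

$$
h_0(y)=\sum_{i=0}^{N-1}\Big(1-4N\big|y-1-(i+\tfrac12)\varepsilon\big|\Big)_+,\qquad h(y)=\sum_{j\ge1}\ell_j\,h_0(y/\ell_j).
$$

The graph of $h_0$ consists of $N$ teeth over $[1,2]$. Each has height 1 and base $\varepsilon/2$, and neighbouring teeth are separated by gaps of width $\varepsilon/2$. With $D=(-2,2)^2\times(0,4)$, set

$$\Omega=\{x\in D:\ x_3>(h(x_2)-N^2|x_1|)_+\}.$$

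The floor of $\Omega$ is the graph of a Lipschitz function, so $\Omega$ is a Lipschitz domain.

**Step 1: $m_\Omega(\ell_j^{-2})\le C$ for large $N$.** Write $\ell=\ell_j$. We first cover the slit cube

$$\Omega_0=D\setminus\{x_1=0,\ x_3\le h(x_2)\}.$$

Its two halves communicate through the opening $O=D\cap\{x_1=0,\ x_3>h(x_2)\}$.

We claim that, for each point $(0,y,x_3)\in O$, the opening contains a square of side $\ell/4$ within distance $2\ell$ of that point. This is clear if $|y|\ge1$ or $x_3\ge1$.

For the other points, note that the combs of index at least $j$ have height at most $\ell$. The teeth of the combs of index less than $j$ are separated by flat gaps of width at least $\ell/2$. Moving downhill or along a gap, we find an interval $I$ of length $\ell/4$, with endpoint $y$, on which $h\le\max\{h(y),\ell\}$. The square $\{0\}\times I\times(x_3+\ell,\,x_3+5\ell/4)$ lies in $O$, which proves the claim.

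Use the trilinear hat functions $\chi_\xi$ of the grid $\ell\mathbb Z^3\cap\overline D$. They are supported in the cubes $B_\xi=\{|x-\xi|_\infty<\ell\}$. We choose patches as follows.

- If $\xi_1\ne0$, the patch is the box $B_\xi\cap D$.
- If $\xi_1=0$ and $B_\xi$ does not meet $O$, we use the two halves of $B_\xi\cap D$ as separate patches. Each carries the restriction of $\chi_\xi$.
- If $B_\xi$ meets $O$, the patch consists of the two halves of $D\cap\{|x-\xi|_\infty<4\ell\}$, joined through a square given by the claim.

A patch of the last kind is a union of two boxes and a cube of side $\ell/4$, with overlaps of fixed relative measure. All patches therefore satisfy the hypotheses of Lemma 2.4 with an absolute constant.

The map

$$\Psi(x)=x+\operatorname{sgn}(x_1)\big(1-|x_1|/2\big)\,\varepsilon^2\big(h(x_2)-x_3\big)_+\,e_1$$

is a locally Lipschitz homeomorphism of $\Omega_0$ onto $\Omega$, and $|\nabla\Psi-I|\le C\varepsilon$. Transport by $\Psi$ changes norms by a factor $1+O(\varepsilon)$. It changes $(p,\operatorname{div}v)$ by at most $C\varepsilon\|p\|\|\nabla v\|$. For large $N$, the Nečas constants of the patches therefore at most double. Lemma 2.4, applied to the transported covering, gives the bound.

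**Step 2: $m_\Omega(N\ell_j^{-2})\ge cN^{1/2}$.** Dilate by $1/\ell_j$, so that the $j$th comb has profile $h_0$ and $s=N$. Fix a function

$$\varphi\in C_c^\infty\big((-\tfrac14,\tfrac14)\times(1,2)\times(\tfrac14,\tfrac12)\big)$$

that is even in $x_1$ and equals 1 on $(-\frac18,\frac18)\times(\frac54,\frac74)\times(\frac13,\frac5{12})$. The function $p=\operatorname{sgn}(x_1)\varphi$ has mean zero. For $v\in H_0^1$, extended by zero,

$$\int p\operatorname{div}v=-\int\operatorname{sgn}(x_1)\nabla\varphi\cdot v-2\int_{x_1=0}\varphi\,v_1 .$$

Tile $(1,2)\times(\frac14,\frac12)$ by squares of side $\varepsilon$. In each square, the trace of $v$ vanishes on the central strip of width $\varepsilon/4$, which lies in a tooth. The trace and Poincaré inequalities on the corresponding cubes give

$$\int_{x_1=0}|\varphi v|^2\le C\varepsilon\|\nabla v\|^2.$$

By (2.1), it follows that $(S(N)p,p)\le C\varepsilon$.

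On the other hand, consider the lines parallel to $e_1$ that pass through the gaps, at points where $\varphi=1$. They cross the comb inside the fluid, and they fill a cross-section of area at least $c$. By scaling, every $q\in H^1$ satisfies

$$\int_{-\sqrt\varepsilon}^{\sqrt\varepsilon}\big(|\operatorname{sgn}x_1-q|^2+\varepsilon|\partial_1q|^2\big)\,dx_1\ge c\sqrt\varepsilon$$

on almost every such line. Thus $(M(N)p,p)\ge c\sqrt\varepsilon$, and the claim follows.

**Step 3: Conclusion.** Fix $N$ so large that

$$cN^{1/2}>2e^2N^{1/4}\max\{R,C\}.$$

Then (6.1) holds with $s_1=\ell_j^{-2}$ and $s_2=N\ell_j^{-2}$, for every $j$. Lemma 6.1 gives modes $u_j$, normalized in $H^1$, with $\tau_j\le C\ell_j^2$ and $|\zeta_j|\le\rho<1$.

For the last assertion, let $q(\zeta)$ be the least common denominator of the coefficients. By Lemma 6.1, $|q(\zeta_j)|\ge c$. Let $n_0$ be the first index with $n_0\tau_j\ge T/2$. Put $v^n=\zeta_j^{\,n_0-n}u_j$ for $n\ge n_0$, and $v^n=0$ for $n<n_0$.

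The sequence $u^n=q(\zeta)v^n$ solves the scheme with the force $f^n=(q\mathcal L)(\zeta)v^n$. This force is nonzero at only a bounded number of steps, and $\|f^n\|_{H^{-1}}\le C/\tau_j$. Interpolating by bump functions of width $\tau_j$, we obtain a smooth force supported in $[T/4,3T/4]$. Its $C^l$ norm in time is $O(\tau_j^{-l-1})$ for every $l$. At the last step before $T$, however,

$$\|\nabla u^n\|\ge c\rho^{-T/(3\tau_j)}.$$

The solution maps are therefore not equicontinuous on the Fréchet space of smooth $H^{-1}$-valued forces supported in $[T/4,3T/4]$. By the Banach–Steinhaus theorem, they are unbounded at some force $f$. Either the real or the imaginary part of $f$ has the stated property. ∎

## 7. Concluding remarks

Among the schemes (3.1), unconditional stability limits the order to two in $L^2$ and excludes full second order in $H^1$. No choice of shift, extrapolation or rational time filter removes this limit. The first-order scheme of [16] has the highest order available to an unconditionally stable consistent splitting scheme. The GSAV rescaling used in [12, 16] does not remove the growing modes, because for the Stokes equations it leaves the recursion for the unscaled velocity unchanged.

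The results do not exclude stability on a particular domain for small time steps, or with coefficients tuned to that domain. They are compatible with the estimates of [12, 13], whose constants depend on a $C^3$ domain. Theorem 6.2 shows that no stability estimate of that kind can hold for those schemes on all Lipschitz domains.

We proved divergence on a fixed Lipschitz domain only for consistent splitting schemes and only for $d=3$. The planar case, and the corresponding statement for the other schemes that violate (4.1), are not settled here. Schemes with several velocity solves per step, such as the defect-correction methods of [8], lie outside the class (3.1). Within constant-coefficient linear methods, additional solves are the natural way to seek higher order together with stability on every domain.
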